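# A Short Proof of Optimal PRGs for Low-Degree Polynomials over Polynomial-Size Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohen and Goldgraber constructed a pseudorandom generator (PRG) with error $\varepsilon$ and optimal seed length $O(d\log n+\log q)$ for $n$-variate polynomials of degree $d$ over every field of size $q=\Omega((d\log d)^4/\varepsilon^2)$. We give a short proof of their theorem, which also lowers the requirement to $q=\Omega(d^4/\varepsilon^2)$.

Our generator outputs a random linear combination of points from a hitting set, chosen by expander walks. Beyond the equidistribution lemma of Derksen and Viola, which the original proof also uses, the algebra consists of counting the divisors of a univariate polynomial and inverting a power series. The argument takes place over $\mathbb F_q$ itself and is the same in every characteristic.

## 1 Introduction

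A pseudorandom generator expands a short random seed into a long output that the tests in some class cannot tell from uniform. In this paper the tests are polynomials of low degree over a finite field. We write $\mathbf U_A$ for the uniform distribution on a finite set $A$.

**Definition 1.1.** A map $G\colon\{0,1\}^s\to\mathbb F_q^n$ is a *PRG for degree $d$ with error $\varepsilon$* if, whenever $f\in\mathbb F_q[x_1,\dots,x_n]$ has total degree at most $d$, the total variation distance between $f(G(\mathbf U_{\{0,1\}^s}))$ and $f(\mathbf U_{\mathbb F_q^n})$ is at most $\varepsilon$. Its *seed length* is $s$. It is *explicit* if it runs in time $\mathrm{poly}(n,d,\log q,\log(1/\varepsilon))$.

Every such generator needs $s=\Omega(d\log(n/d)+\log q+\log(1/\varepsilon))$ [ABK08]. Following earlier work, we call seed length $O(d\log n+\log q)$ optimal. The known constructions fall into two groups.

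**PRGs over an arbitrary field.** Building on Bogdanov and Viola [BV10], Viola [Vio09] obtained seed length $O(d\log n+d2^d\log(q/\varepsilon))$ by adding $d$ small-bias generators. Over $\mathbb F_2$, Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola [CHLLTV26] recently made the dependence on $d$ polynomial, reaching $\widetilde O(d^2\log^2 n)$ for constant error. See [CG26] for later developments.

**PRGs over large fields.** Bogdanov [Bog05] restricted the polynomial to a plane chosen by a hitting set generator (HSG). With the HSG of Guruswami and Xing [GX14], this gives seed length $O(d^4\log n+\log q)$ for $q=\Omega(d^6/\varepsilon^2)$. Derksen and Viola [DV22] obtained $O(d\log(dn)+\log q)$ for $q=\Omega(d^4n^{0.001}/\varepsilon^2)$. Dwivedi, Guo and Volk [DGV24] achieved optimal seed length with a field size independent of $n$, but exponential in $d$, and in characteristic $\Omega(d^2)$. Finally, Cohen and Goldgraber [CG26], in work whose first version was joint with Doron, achieved it for all $q=\Omega((d\log d)^4/\varepsilon^2)$.

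### 1.1 Our Result

**Theorem 1.2** (see Theorem 5.2). *There is an absolute constant $C$ such that for all $n,d\ge1$, all $\varepsilon\in(0,1)$ and every prime power $q\ge Cd^4/\varepsilon^2$, there is an explicit PRG $G\colon\{0,1\}^s\to\mathbb F_q^n$ for degree $d$ with error $\varepsilon$ and $s=O(d\log n+\log q)$.*

This contains the main theorem of [CG26] and saves a factor of $\log^4 d$ in the field size. The proof occupies Sections 3–5. It quotes the HSG of [GX14] and the equidistribution lemma of [DV22], both of which [CG26] also quotes, and the standard hitting property of expander walks. No lemma proved in [CG26] is used. Section 6, which is optional, shows that the HSG can be replaced by an elementary construction.

### 1.2 Proof Overview

We work in the framework of [DV22]. A polynomial is *indecomposable* if it is not of the form $g\circ h$ with $g$ univariate of degree at least two. Over a large field, such a polynomial takes nearly uniform values, and every polynomial is a function of an indecomposable one. It therefore suffices to sample, from a short seed, a low-dimensional subspace on which a given indecomposable $f$ is likely to remain indecomposable.

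#### 1.2.1 The earlier approach

Both [DGV24] and [CG26] translate indecomposability of $f$ into irreducibility of $f-t$ over $\overline{\mathbb F_q(t)}$. After a change of variables that makes $f-t$ monic and separable (Hypothesis (H)), they lift all its roots to power series. Each way of splitting the roots in two gives a polynomial of degree $O(d)$ that the restriction must not annihilate.

There are about $2^d$ such polynomials, and [DGV24] pays for the union bound with an exponentially large field. The idea of [CG26] is to pay with extra variables instead. They run an HSG over a randomly constructed tower of quadratic extensions, read its output as a vector of polynomials, and return to the polynomial ring by Gauss's lemma.

#### 1.2.2 Our construction

We keep the union bound and the idea of extra variables, and replace the two mechanisms behind them.

*We treat decompositions directly.* Fix a line along which $f$ has a nonzero derivative, and suppose that $f=g\circ h$ on a subspace containing the line. On the line, after normalizing, $h$ divides $f$. This leaves at most $2^d$ possibilities for $g$. Once $g$ is known, $h$ is forced to be $g^{-1}\circ f$, a power series that does not depend on the subspace. So each $g$ yields a single polynomial of degree at most $d$ that must vanish on the subspace. This argument needs no Hypothesis (H), resultants, algebraic closures or Gauss's lemma.

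*We take the span of several HSG outputs.* A polynomial that vanishes on the span vanishes at each output. If the seeds come from an expander walk of length $O(1+d/\log q)$, this has probability at most $2^{-d}/q$. No extension field has to be built. The restriction is linear, so it does not raise the degree, and this is what saves the factor $\log^4 d$.

#### 1.2.3 Sources of the ideas

Searching for inner components among the divisors of a related polynomial is a classical method in polynomial decomposition [BZ85, AT85]. So is recovering a multivariate decomposition from a univariate one by Newton iteration [Gat90]. Comparing $f$ with the prediction of a truncated power series follows the treatment of factorizations in [CG26]. Amplification by expander walks is due to [AKS87]. The subspaces of Section 4 form a polynomial HSG with linear evaluation points in the language of [CG26], and a subspace family evading hypersurfaces in the language of [Guo21]. Our contribution is the way these ideas are combined.

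## 2 Preliminaries

Logarithms are to base two, and $\mathbf x=(x_1,\dots,x_n)$. Subspaces are linear. For a subspace $V\subseteq\mathbb F_q^n$ with basis $\mathbf v_1,\dots,\mathbf v_m$, the *restriction* $f|_V$ is the polynomial $f(w_1\mathbf v_1+\dots+w_m\mathbf v_m)$. The choice of basis will not matter, and we evaluate polynomials in $w_1,\dots,w_m$ at points of $V$ through their coordinates. We say that $f$ *vanishes on* $V$ if it is zero at every point of $V$.

**Inverse series.** If $g\in\mathbb F_q[z]$ has $g(0)=0$ and $g'(0)=1$, there is a power series $g^{-1}=\sum_{j\ge1}\gamma_jz^j$ with $g^{-1}(g(z))=z$. Indeed, the coefficient of $z^j$ in $\sum_i\gamma_ig^i$ is $\gamma_j$ plus a linear combination of $\gamma_1,\dots,\gamma_{j-1}$, so the $\gamma_j$ can be chosen in turn. This involves no division, so it works in every characteristic.

### 2.1 Prior Results

We let $c\ge1$ be an absolute constant large enough for Theorem 2.1 and Lemma 2.4.

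**Theorem 2.1** ([GX14, Theorem 5.1]). *Let $n\ge2$, $\delta\in(0,1)$ and $q\ge cd/\delta$. There is a map $H\colon\mathbb Z_N\to\mathbb F_q^n$, with $\log N=O(d\log n+\log(1/\delta))$ and computable in time $\mathrm{poly}(n,d,\log q,\log(1/\delta))$, such that every nonzero polynomial of degree at most $d$ vanishes at $H(r)$ for at most $\delta N$ values of $r$.*

**Lemma 2.2** (expander walks). *Let $N,k\ge1$ and $0<\lambda\le1/2$. From a seed of length $O(\log N+k\log(1/\lambda))$, and in time polynomial in this length, one can sample $r_1,\dots,r_k\in\mathbb Z_N$, each uniformly distributed, such that for every $B\subseteq\mathbb Z_N$,*
$$\Pr[r_1,\dots,r_k\in B]\le(|B|/N+\lambda)^k .$$

This is the usual hitting bound [Vad12, Theorem 4.17], applied to $B\times\mathbb Z_N$ in a power of the Margulis–Gabber–Galil graph on $\mathbb Z_N^2$. That graph is $8$-regular, and its nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8<1$ [HLW06, Theorem 8.2]. A power of order $O(\log(1/\lambda))$ brings them below $\lambda$. The $r_i$ are the first coordinates along a random walk with a uniform start.

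Until the end of Section 5, a seed of length $\ell$ means a uniform element of a finite set of size at most $2^\ell$. We convert to bits in the proof of Theorem 5.2.

### 2.2 Indecomposable Polynomials

**Definition 2.3.** A nonconstant $f\in\mathbb F_q[\mathbf x]$ is *indecomposable* if there are no $g\in\mathbb F_q[z]$ and $h\in\mathbb F_q[\mathbf x]$ with $\deg g\ge2$ and $f=g\circ h$.

This property is unchanged by invertible affine substitutions and by adding a constant. The next lemma, a consequence of the Weil bound, holds for any number of variables.

**Lemma 2.4** ([DV22, Lemma 12]). *If $f\in\mathbb F_q[\mathbf x]$ is indecomposable and has degree at most $d$, then $f(\mathbf U_{\mathbb F_q^n})$ is within distance $cd^2/\sqrt q$ of $\mathbf U_{\mathbb F_q}$.*

## 3 Subspaces that Preserve Indecomposability

The following lemma is the algebraic core of the proof.

**Lemma 3.1.** *Let $f\in\mathbb F_q[\mathbf x]$ be indecomposable of degree at most $d$, and let $\mathbf a,\mathbf b\in\mathbb F_q^n$ satisfy $\nabla f(\mathbf a)\cdot\mathbf b\ne0$. There is a set $\mathcal R$ of at most $2^d$ nonzero polynomials of degree at most $d$ with the following property. If a subspace $V$ contains $\mathbf a$ and $\mathbf b$, and no member of $\mathcal R$ vanishes on $V$, then $f|_V$ is indecomposable.*

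*Proof.* Translation by $\mathbf a$ maps every such $V$ to itself. We may therefore replace $f$ by $f(\mathbf x+\mathbf a)-f(\mathbf a)$, translating $\mathcal R$ back at the end, and assume that $\mathbf a=\mathbf 0$ and $f(\mathbf 0)=0$. Put $\phi(y)=f(y\mathbf b)$, so that $\phi(0)=0$ and $\phi'(0)\ne0$.

Call $g\in\mathbb F_q[z]$ a *candidate* if $\deg g\ge2$, $g(0)=0$, $g'(0)=1$, and $\phi=g\circ u$ for some $u\in\mathbb F_q[y]$ with $u(0)=0$. Such a $u$ divides $\phi$, because $z$ divides $g$. It also satisfies $u'(0)=\phi'(0)\neq0$. Now $\phi$ has at most $2^d$ monic divisors, and each has at most one scalar multiple with this derivative at $0$. Since $u$ is nonconstant, the equation $\phi=g\circ u$ determines $g$ from $u$. Hence there are at most $2^d$ candidates.

For a candidate $g$, the power series $g^{-1}\circ f\in\mathbb F_q[[\mathbf x]]$ is defined because $f(\mathbf 0)=0$. Let $h_g$ be the sum of its terms of total degree at most $d/\deg g$, and set
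$$R_g=f-g\circ h_g .$$
Then $\deg R_g\le d$, and $R_g\ne0$ because $f$ is indecomposable. Let $\mathcal R$ be the set of all $R_g$.

Now let $V$ contain $\mathbf b$. Then $f|_V$ is nonconstant, since $\phi$ is. Suppose that $f|_V=g\circ h$ with $\deg g\ge2$. Moving the constant term of $h$ into $g$, we may assume that $h(\mathbf 0)=0$, and then $g(0)=0$. With $u(y)=h(y\mathbf b)$ we have $\phi=g\circ u$, so $\kappa=g'(0)$ is nonzero by the chain rule. After replacing $h$ by $\kappa h$ and $g(z)$ by $g(z/\kappa)$, the polynomial $g$ is a candidate. Moreover,
$$(g^{-1}\circ f)|_V=g^{-1}\circ g\circ h=h,\qquad \deg h\le d/\deg g .$$
Restriction to $V$ substitutes linear forms for the variables, so it commutes with truncation by total degree. Therefore $h_g|_V=h$, and $R_g|_V=f|_V-g\circ h=0$. Thus a member of $\mathcal R$ vanishes on $V$. ∎

## 4 Hitting Polynomials with Subspaces

A nonzero polynomial may vanish at a random point with probability $d/q$, which is too large for a union bound over $\mathcal R$. A random subspace does much better.

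**Theorem 4.1.** *Let $n\ge2$ and $q\ge4c^2d^2$. There are an integer $k$ and a map $W\colon T\to(\mathbb F_q^n)^k$, computable in time $\mathrm{poly}(n,d,\log q)$, such that $k\log q$ and $\log|T|$ are both $O(d\log n+\log q)$, and every nonzero polynomial $R$ of degree at most $d$ satisfies*
$$\Pr_{\sigma\in T}\bigl[R\text{ vanishes on }\operatorname{span}W(\sigma)\bigr]\le 2^{-d}/q .$$

*Proof.* Let $\delta=1/(2\sqrt q)$, so that $q\ge cd/\delta$, and let $H$ be the HSG of Theorem 2.1. Put $k=\lceil 2d/\log q\rceil+2$. Use the seed $\sigma$ to sample $r_1,\dots,r_k$ by Lemma 2.2 with $\lambda=\delta$, and set
$$W(\sigma)=(H(r_1),\dots,H(r_k)).$$
If $R$ vanishes on the span, then every $r_j$ lies in $B=\{r:R(H(r))=0\}$, a set of density at most $\delta$. This has probability at most $(2\delta)^k=q^{-k/2}\le2^{-d}/q$.

Finally, $k\log q\le2d+3\log q$, and so $\log|T|=O(\log N+k\log q)=O(d\log n+\log q)$. ∎

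## 5 Our PRG Construction

For $n=1$ a uniform field element is already a PRG with seed length $O(\log q)$, so assume that $n\ge2$. Let $q\ge4c^2d^2$, and take $W$ from Theorem 4.1. On the seed set $S=T^3\times\mathbb F_q^{3\times k}$ define
$$G(\sigma_1,\sigma_2,\sigma_3,\mathbf t)=\sum_{i=1}^3\sum_{j=1}^k t_{ij}\,W(\sigma_i)_j . \tag{5.1}$$
Then $\log|S|=O(d\log n+\log q)$, and $G$ runs in time $\mathrm{poly}(n,d,\log q)$.

Write $V_i=\operatorname{span}W(\sigma_i)$ and $V=V_1+V_2+V_3$. For fixed $\sigma_1,\sigma_2,\sigma_3$, the map $G$ is linear in $\mathbf t$ with image $V$, so its output is uniform on $V$.

**Proposition 5.1.** *If $f$ is indecomposable of degree at most $d$, then $f|_V$ is indecomposable with probability at least $1-2/q$ over $\sigma_1,\sigma_2,\sigma_3$.*

*Proof.* Some partial derivative of $f$ is nonzero. Otherwise every exponent in $f$ would be divisible by the characteristic $p$, and $f$ would be a $p$-th power over the finite field $\mathbb F_q$, contrary to indecomposability. Put $\eta=2^{-d}/q$. We reveal the three independent subspaces in order, applying Theorem 4.1 to each.

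1. Except with probability $\eta$, this partial derivative does not vanish on $V_1$. Fix $\mathbf a\in V_1$ with $\nabla f(\mathbf a)\ne\mathbf 0$.
2. Except with probability $\eta$, the nonzero linear form $\nabla f(\mathbf a)\cdot\mathbf x$ does not vanish on $V_2$. Fix $\mathbf b\in V_2$ with $\nabla f(\mathbf a)\cdot\mathbf b\ne0$.
3. Lemma 3.1 now gives a set $\mathcal R$ that depends only on $f,\mathbf a,\mathbf b$. Except with probability $2^d\eta$, no member of $\mathcal R$ vanishes on $V_3$, and hence none vanishes on $V$.

If all three steps succeed, then $f|_V$ is indecomposable by Lemma 3.1. The total failure probability is at most $(2+2^d)\eta\le2/q$. ∎

**Theorem 5.2.** *Let $\varepsilon\in(0,1)$ and $q\ge25c^2d^4/\varepsilon^2$. Then (5.1) yields an explicit PRG for degree $d$ with error $\varepsilon$ and seed length $O(d\log n+\log q)$.*

*Proof.* Let $f$ be nonconstant of degree at most $d$; constants are fooled trivially. By induction on the degree, $f=g\circ h$ for a univariate $g$ and an indecomposable $h$ of degree at most $d$. Applying $g$ cannot increase total variation distance, so we may assume that $f$ itself is indecomposable.

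By Lemma 2.4, $f(\mathbf U_{\mathbb F_q^n})$ is within $cd^2/\sqrt q$ of uniform. The same lemma applies to $f(\mathbf U_V)$ whenever $f|_V$ is indecomposable, since $\deg f|_V\le d$. By Proposition 5.1, the distance between $f(G(\mathbf U_S))$ and $f(\mathbf U_{\mathbb F_q^n})$ is therefore at most $2/q+2cd^2/\sqrt q$.

To obtain a binary seed, index $S$ by the residues modulo $|S|$, and reduce a uniform integer of $s=\lceil\log(q|S|)\rceil$ bits modulo $|S|$. The result is within $|S|/2^s\le1/q$ of $\mathbf U_S$. Thus $s=O(d\log n+\log q)$, and the total error is at most
$$\frac3q+\frac{2cd^2}{\sqrt q}\le\frac{5cd^2}{\sqrt q}\le\varepsilon .\qquad∎$$

This proves Theorem 1.2.

## 6 An Approach Without Algebraic-Geometry Codes

The HSG of [GX14] is built from algebraic curves. Here we prove Theorem 4.1 without it, so that Lemma 2.4 and expander walks are the only substantial outside inputs to Theorem 1.2.

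The ingredients are known. Sidon sets are used for identity testing in [Bsh14, BP20], and building them from logarithms of primes is an idea of Ruzsa [Ruz98]. Reduction modulo a random polynomial is as in the shift-register generator of [AGHP92]. Finding that polynomial with a sampler is as in [CG26].

*Second proof of Theorem 4.1.* Let $\pi_1<\dots<\pi_n\le n^2$ be the first $n$ primes. Compute integers $e_i$ within $1$ of $3dn^{2d}\ln\pi_i$; this needs $O(d\log n)$ bits of precision. If $\mathbf m\ne\mathbf m'$ are exponent vectors of total degree at most $d$, then $\prod_i\pi_i^{m_i}$ and $\prod_i\pi_i^{m_i'}$ are distinct integers in $[1,n^{2d}]$. Their natural logarithms differ by at least $n^{-2d}$, so
$$\Bigl|\sum_i(m_i-m_i')e_i\Bigr|\ge3d-2d>0 .$$
Hence for every nonzero $R$ of degree at most $d$, the polynomial $\widehat R(z)=R(z^{e_1},\dots,z^{e_n})$ is nonzero. Its degree is at most $D=d\max_ie_i=n^{O(d)}$.

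Given a monic $P\in\mathbb F_q[z]$ of degree $k$, repeated squaring finds $\mathbf b_0,\dots,\mathbf b_{k-1}\in\mathbb F_q^n$ with
$$(z^{e_1},\dots,z^{e_n})\equiv\sum_{j<k}z^j\mathbf b_j\pmod P .$$
These vectors are the output of $W$. If $R$ vanishes on their span, then $R(\sum_jw_j\mathbf b_j)$ is the zero polynomial, because $d<q$. Substituting $w_j=z^j$ shows that $P$ divides $\widehat R$.

It remains to choose $P$. Call $P$ *good* if it has an irreducible factor of degree greater than $k/2$; there is at most one such factor. There are at least $q^j/(2j)$ monic irreducible polynomials of degree $j$, and distinct-degree factorization decides goodness in deterministic polynomial time [Sho09, Chapters 19–20]. So the fraction of good $P$ is at least $\sum_{k/2<j\le k}1/(2j)\ge1/4$. Also, $\widehat R$ has at most $D$ monic irreducible factors, so the fraction of $P$ that are good and divide $\widehat R$ is at most $Dq^{-k/2}$.

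Sample $\ell$ monic polynomials of degree $k$ by Lemma 2.2 with $N=q^k$ and $\lambda=1/8$. Let $P$ be the first good one, or $z^k$ if none is good. Each sample is uniform, so
$$\Pr[P\text{ divides }\widehat R]\le(7/8)^\ell+\ell Dq^{-k/2}.$$
With $\eta=2^{-d}/q$, take $\ell=\lceil6\log(2/\eta)\rceil$ and the least $k$ with $q^{k/2}\ge2\ell D/\eta$. Each term is then at most $\eta/2$. Both $k\log q$ and the seed length $O(k\log q+\ell)$ are $O(d\log n+\log q)$. ∎

## AI Usage

This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

## References

- **[ABK08]** N. Alon, I. Ben-Eliezer and M. Krivelevich. Small sample spaces cannot fool low degree polynomials. RANDOM 2008.
- **[AGHP92]** N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3, 1992.
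- **[AKS87]** M. Ajtai, J. Komlós and E. Szemerédi. Deterministic simulation in LOGSPACE. STOC 1987.
- **[AT85]** V. S. Alagar and M. Thanh. Fast polynomial decomposition algorithms. EUROCAL 1985.
- **[Bog05]** A. Bogdanov. Pseudorandom generators for low degree polynomials. STOC 2005.
- **[BP20]** M. Bläser and A. Pandey. Polynomial identity testing for low degree polynomials with optimal randomness. RANDOM 2020.
- **[Bsh14]** N. H. Bshouty. Testers and their applications. ITCS 2014.
- **[BV10]** A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. *SIAM J. Comput.* 39, 2010.
- **[BZ85]** D. R. Barton and R. Zippel. Polynomial decomposition algorithms. *J. Symbolic Comput.* 1, 1985.
- **[CG26]** G. Cohen and N. Goldgraber. Optimal PRGs for low-degree polynomials over polynomial-size fields. arXiv:2602.10030; ECCC TR26-016, revision 1, 2026.
- **[CHLLTV26]** E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal and E. Viola. Exponential correlation bounds for polynomials. arXiv:2609.28839, 2026.
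- **[DGV24]** A. Dwivedi, Z. Guo and B. L. Volk. Optimal pseudorandom generators for low-degree polynomials over moderately large fields. RANDOM 2024.
- **[DV22]** H. Derksen and E. Viola. Fooling polynomials using invariant theory. FOCS 2022.
- **[Gat90]** J. von zur Gathen. Functional decomposition of polynomials: the tame case. *J. Symbolic Comput.* 9, 1990.
- **[Guo21]** Z. Guo. Variety evasive subspace families. CCC 2021.
- **[GX14]** V. Guruswami and C. Xing. Hitting sets for low-degree polynomials with optimal density. CCC 2014.
- **[HLW06]** S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006.
- **[Ruz98]** I. Z. Ruzsa. An infinite Sidon sequence. *J. Number Theory* 68, 1998.
- **[Sho09]** V. Shoup. *A Computational Introduction to Number Theory and Algebra*, second edition. Cambridge University Press, 2009.
- **[Vad12]** S. Vadhan. Pseudorandomness. *Foundations and Trends in Theoretical Computer Science* 7, 2012.
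- **[Vio09]** E. Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. *Computational Complexity* 18, 2009.
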